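\documentclass{amsart}

\usepackage{amscd,amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shQ}{\mathscr{Q}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Vector bundles with large top Chern number]
      {Vector bundles with large top Chern number via the Serre construction}
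\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof for a theorem of Perling and Schr\"oer: a proper $n$-dimensional
scheme carries vector bundles of rank $n$ with unbounded top Chern number as soon as some
modification has a projective Cartier divisor meeting the exceptional locus in a finite set.
We obtain the bundles on the scheme itself, by applying the Serre construction to high
multiples of one subscheme of codimension two. The obstruction can be removed because an
ascending chain in a finite-dimensional vector space is stationary.
The argument works over all fields, including finite ones, and applies
to every proper toric threefold.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $Y$ be a proper scheme over a field $k$. If $Y$ is projective, an ample invertible sheaf
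supplies enough vector bundles to resolve every coherent sheaf. Whether this
\emph{resolution property} persists without projectivity is a well-known question,
discussed by Totaro \cite{Totaro}. The first difficulty is to produce any non-trivial
vector bundle, since the Picard group may vanish already for normal surfaces \cite{Schroeer}.

In dimension two, Schr\"oer and Vezzosi \cite{SV} constructed bundles of rank two with
unbounded second Chern number, and Gross \cite{Gross} established the resolution property.
Much less is known for threefolds, see the introduction of \cite{MS}. Payne \cite{Payne}
found proper toric threefolds without non-trivial equivariant bundles of rank at most three.
Perling and Schr\"oer showed that the picture changes if one gives up equivariance
(\cite{PS}, Corollary 5.13):

\begin{maintheorem}
Every proper toric threefold carries locally free sheaves $\shE$ of rank three whose Chern
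numbers $c_3(\shE)$ are arbitrarily large.
\end{maintheorem}

They deduce this from their main result (\cite{PS}, Theorem 4.6), which reads as follows:

\begin{maintheorem}
Let $Y$ be a proper scheme of dimension $n\geq 1$, and $f:X\ra Y$ a proper birational morphism.
Assume that $X$ contains an effective Cartier divisor $D$ that is a projective scheme of
dimension $n-1$ and has finite intersection with the exceptional locus.
Then $Y$ carries locally free sheaves $\shE$ of rank $n$ whose Chern numbers $c_n(\shE)$ are
arbitrarily large.
\end{maintheorem}

Here the \emph{exceptional locus} is $E=X\smallsetminus f^{-1}(V)$, where $V\subset Y$ is the largest open
set over which $f$ is an isomorphism. In \cite{PS} it is introduced for morphisms with
$\O_Y=f_*(\O_X)$, as the set of points that are not isolated in their fiber. For such
morphisms the two descriptions agree, by Zariski's Main Theorem (\cite{EGA}, Proposition 4.4.1).
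The condition $\dim(D)=n-1$ is tacit in \cite{PS}, where the Chern numbers are computed
on irreducible schemes. For equidimensional $Y$ it just says that $D$ is non-empty.

The purpose of this paper is to give a short proof of both theorems.
The original argument, which extends that of \cite{SV} and is the only one we know of,
takes up the first four sections of \cite{PS}. Bundles are built on $X$ by two elementary
transformations, arranged to cancel on an infinitesimal neighborhood of $E$.
They descend to $Y$ by non-abelian cohomology and Grothendieck's Existence Theorem.
Their Chern numbers are found by an induction over blowing-ups, after Chern classes
have been extended to certain coherent sheaves.

We need none of these steps. Choose an ample divisor $H\subset D$ that misses $E$.
Its multiples $mH\subset D$ are then closed subschemes of $Y$, locally defined by
regular sequences $x,y^m$. If $\shI_m\subset\O_Y$ denotes the ideal, our bundles are extensions
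$$
0\lra\O_Y^{\oplus n-1}\lra\shE_m\lra\shI_m\lra 0.
$$
The obstructions to forming them lie in $H^2(Y,\O_Y)$, a group that need not vanish.
However, it is finite-dimensional, so for large $m$ each obstruction arising from $mH$ already arises
from $(m-1)H$. We can therefore cancel it by a correction term divisible by $y$, and such a
term does not affect local freeness. The ground field is assumed to be infinite in \cite{PS};
for finite fields, Remark 3.3 there gives bundles whose rank is some multiple of $n$.
Our proof yields rank $n$ over \emph{every} field.

Building bundles as extensions of ideals of codimension two is a classical method, due to
Serre \cite{Serre} and Hartshorne \cite{Hartshorne}, and in higher rank to Vogelaar \cite{Vogelaar};
see Arrondo's account \cite{Arrondo}, where the obstruction group is assumed to vanish.
The same obstruction theory is used on non-projective surfaces in \cite{SV} and \cite{Gross}.
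There the group is made to vanish with the help of auxiliary bundles,
which have to be descended from a modification. Multiples of an ample divisor on $D$ avoiding $E$
already occur in the proof of \cite{SV}, Theorem 1.1. The step that we have not found in the literature is the
stabilization argument. For $n=2$ it is a relative of the familiar device of taking enough points to
ensure the Cayley--Bacharach property (\cite{HL}, Section 5.1).

\medskip
There are three sections. Section \ref{Serre construction} recalls the Serre construction, with proof,
and computes its top Chern number. Section \ref{Stabilization} contains the stabilization
argument and the main theorem. In Section \ref{Toric} we treat toric varieties.
No result of \cite{PS} is used in the proofs.

%===========================================================
\section{The Serre construction}
\label{Serre construction}

Throughout, $k$ is an arbitrary field. For a proper scheme $Z$ of dimension $\leq d$, we write
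$[Z]_d$ for the $d$-dimensional part of its fundamental cycle. The \emph{Chern number} of a locally
free sheaf $\shE$ is the degree of $c_d(\shE)\cap[Z]_d$, and for an invertible sheaf $\shL$ we put
$(\shL^d\cdot Z)=\deg(c_1(\shL)^d\cap[Z]_d)$. We use only the basic rules for Chern classes
(\cite{Fulton}, Chapters 2 and 3), namely the Whitney formula, the projection formula, and
the equation $c_1(\O_Z(F))\cap[Z]_d=[F]_{d-1}$ for effective Cartier divisors $F\subset Z$.

Let $Y$ be a proper scheme of dimension $n\geq 2$, and $A\subset Y$ a closed subscheme with ideal $\shI$.
Assume that for each $a\in A$, the stalk $I=\shI_a$ is generated by a regular sequence $x,z$ in
$R=\O_{Y,a}$. Then we have the Koszul resolution
\begin{equation}
\label{koszul}
0\lra R\xrightarrow{(-z,\,x)}R^{\oplus 2}\xrightarrow{(x,\,z)} I\lra 0.
\end{equation}
Dualizing it gives $\Hom(I,R)=R$, generated by the inclusion, and $\Ext^1(I,R)=R/I$. Thus
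$\underline{\Hom}(\shI,\O_Y)=\O_Y$, and $\omega=\underline{\Ext}^1(\shI,\O_Y)=\underline{\Ext}^2(\O_A,\O_Y)$
is an invertible sheaf on $A$. The fundamental local isomorphism (\cite{AK}, Chapter I, Theorem 4.5) identifies it as
\begin{equation}
\label{determinant}
\omega\simeq\det(\shI/\shI^2)^\vee.
\end{equation}
The local-to-global spectral sequence for $\Ext$ yields an exact sequence of $k$-vector spaces
\begin{equation}
\label{obstruction}
\Ext^1(\shI,\O_Y)\lra H^0(Y,\omega)\stackrel{\partial}{\lra}H^2(Y,\O_Y).
\end{equation}
We call $\partial$ the \emph{obstruction map}.

\begin{proposition}
\label{extension}
If $\omega$ is generated by global sections $s_1,\ldots,s_{n-1}$ with $\partial(s_i)=0$, then
$Y$ carries a locally free sheaf $\shE$ of rank $n$ with Chern number
$c_n(\shE)=(\omega^{n-2}\cdot A)$.
\end{proposition}

\begin{proof}
By (\ref{obstruction}), the $s_i$ lift to $\Ext^1(\shI,\O_Y)$. Together, the lifts define an extension
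\begin{equation}
\label{serre sequence}
0\lra\O_Y^{\oplus n-1}\lra\shE\lra\shI\lra 0.
\end{equation}
Outside $A$, the sheaf $\shE$ is clearly locally free of rank $n$. At a point $a\in A$, represent the germ of
$s_i$ in $\Ext^1(I,R)=R/I$ by an element $r_i\in R$. The stalk of (\ref{serre sequence}) is the pushout of
(\ref{koszul}) along $(r_1,\ldots,r_{n-1}):R\ra R^{\oplus n-1}$, so
\begin{equation}
\label{stalk}
\shE_a=(R^{\oplus n-1}\oplus R^{\oplus 2})/R\cdot(r_1,\ldots,r_{n-1},z,-x).
\end{equation}
Since the $s_i$ generate $\omega$, one of the $r_i$ is a unit. Hence $\shE_a$ is free of rank $n$.

It remains to find the Chern number. Let $\shQ$ be the cokernel of the map
$(s_1,\ldots,s_{n-1}):\omega^\vee\ra\O_A^{\oplus n-1}$. It is locally free of rank $n-2$ on $A$,
with total Chern class $(1-c_1(\omega))^{-1}$, so $c_{n-2}(\shQ)=c_1(\omega)^{n-2}$. Reading (\ref{stalk})
modulo $I$, we see that (\ref{serre sequence}) induces an exact sequence
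$$
0\lra\shQ\lra\shE|A\lra\shI/\shI^2\lra 0.
$$
Let $g:Y'\ra Y$ be the blowing-up of $A$. It is birational, and its exceptional divisor is the
$\PP^1$-bundle $p:F=\PP(\shI/\shI^2)\ra A$. The kernel $\shK$ of the surjection
$g^*(\shE)\ra g^*(\shI)\ra\O_{Y'}(-F)$ is locally free of rank $n-1$. The preceding sequence gives an exact sequence
$$
0\lra p^*(\shQ)\lra\shK|F\lra\shM\lra 0,
$$
where $\shM$ is the kernel of $p^*(\shI/\shI^2)\ra\O_F(1)$, an invertible sheaf of degree $-1$ on the fibers of $p$.
Consequently
\begin{align*}
\deg\bigl(c_n(\shE)\cap[Y]_n\bigr)
&=\deg\bigl(c_{n-1}(\shK)\,c_1(\O_{Y'}(-F))\cap[Y']_n\bigr)\\
&=-\deg\bigl(c_{n-2}(p^*\shQ)\,c_1(\shM)\cap[F]_{n-1}\bigr)\\
&=\deg\bigl(c_{n-2}(\shQ)\cap[A]_{n-2}\bigr)=(\omega^{n-2}\cdot A).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The second half of the proof is a special case of the excess intersection formula (\cite{Fulton}, Theorem 6.3),
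for the section of $\shE^\vee$ given by $\shE\ra\shI\subset\O_Y$, whose zero scheme is $A$.
\end{remark}

%===========================================================
\section{Stabilization of obstructions}
\label{Stabilization}

In this section we prove the main theorem. The modification $X$ serves only to provide the
divisor $D$, so we begin with a statement that does not mention it.

\begin{theorem}
\label{general}
Let $Y$ be a proper scheme of dimension $n\geq 2$, let $D$ be a projective scheme of dimension $n-1$,
and $S\subset D$ a finite closed subset. Assume that $D_0=D\smallsetminus S$ is isomorphic to an effective
Cartier divisor on some open subscheme $V\subset Y$. Then for all $m\gg 0$ there is a locally free sheaf
$\shE_m$ of rank $n$ on $Y$, such that $c_n(\shE_m)$ is a polynomial in $m$ of degree $n-1$ with positive
leading coefficient.
\end{theorem}

\begin{proof}
We regard $D_0$ as a subscheme of $V$, with normal sheaf $\shN=\O_V(D_0)|D_0$.
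By Lemma \ref{sections} (i) below, some ample invertible sheaf $\shL$ on $D$ has a section
that vanishes neither at a point of $S$ nor at an associated point of $D$. Its zero scheme $H\subset D$ is
an effective Cartier divisor contained in $D_0$. The multiples $mH\subset D_0$, $m\geq 1$ are proper over
$k$, hence are closed subschemes of $Y$. Let $\shI_m\subset\O_Y$ be their ideals.
At a point $a\in H$, choose $x,y$ in the maximal ideal of $R=\O_{Y,a}$ so that $x$ defines $D_0$ in $V$, and $y$ defines $H$ in $D_0$.
The stalk $I_m$ of $\shI_m$ is generated by the regular sequence $x,y^m$. So Section \ref{Serre construction}
applies to $A=mH$, and provides sheaves and obstruction maps
$$
\omega_m=\underline{\Ext}^1(\shI_m,\O_Y),\qquad \partial_m:H^0(Y,\omega_m)\lra H^2(Y,\O_Y).
$$

\medskip
{\bf Claim 1:} For $m\gg 0$, the sheaf $\omega_m$ is generated by $n-1$ global sections.
Indeed, the conormal sheaf of $mH\subset Y$ is an extension of $\shL^{\otimes -m}|mH$ by $\shN^\vee|mH$, so
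(\ref{determinant}) gives
$$
\omega_m\simeq(\shN\otimes\shL^{\otimes m})|mH.
$$
As $\dim(H)<n-1$, the claim follows from Lemma \ref{sections} (ii), applied to $H\subset D_0$.

\medskip
{\bf Claim 2:} For $m\gg 0$, these generators can be chosen in the kernel of $\partial_m$.
The inclusion $\shI_m\subset\shI_{m-1}$ induces a map $\iota:\omega_{m-1}\ra\omega_m$ on
$\underline{\Ext}^1(-,\O_Y)$, and the identity of $\O_Y$ on $\underline{\Hom}(-,\O_Y)$.
By naturality of the spectral sequence,
$$
\partial_m\circ\iota=\partial_{m-1}.
$$
So the images of the $\partial_m$ form an ascending chain of subspaces in $H^2(Y,\O_Y)$.
This vector space is finite-dimensional because $Y$ is proper (\cite{EGA}, Theorem 3.2.1).
Hence $\partial_m$ and $\partial_{m-1}$ have the same image for all $m\gg 0$.
Given generators $t_1,\ldots,t_{n-1}$ of $\omega_m$ as in Claim 1, we thus find sections $t_i'$ of $\omega_{m-1}$ with
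$\partial_{m-1}(t_i')=\partial_m(t_i)$. Then the sections
$$
s_i=t_i-\iota(t_i')
$$
lie in the kernel of $\partial_m$. To see that they still generate, compare the Koszul resolutions at $a\in H$:
$$
\begin{CD}
0 @>>> R @>{(-y^m,\,x)}>> R^{\oplus 2} @>{(x,\,y^m)}>> I_m @>>> 0\\
@. @V{y}VV @VV{\operatorname{diag}(1,y)}V @VVV\\
0 @>>> R @>>{(-y^{m-1},\,x)}> R^{\oplus 2} @>>{(x,\,y^{m-1})}> I_{m-1} @>>> 0.
\end{CD}
$$
The diagram commutes, so the stalk $\iota_a:R/I_{m-1}\ra R/I_m$ is multiplication by $y$.
Therefore $s_i$ and $t_i$ have the same value in $\omega_m\otimes\kappa(a)$, and the $s_i$ generate $\omega_m$.
This proves Claim 2.

\medskip
Now Proposition \ref{extension} gives, for each $m\gg 0$, a locally free sheaf $\shE_m$ of rank $n$ with
$$
c_n(\shE_m)=(\omega_m^{n-2}\cdot mH)=m\,\bigl((\shN\otimes\shL^{\otimes m})^{n-2}\cdot H\bigr).
$$
This is a polynomial in $m$ of degree $\leq n-1$. The coefficient of $m^{n-1}$ is
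$(\shL^{n-2}\cdot H)=(\shL^{n-1}\cdot D)$, which is positive because $\shL$ is ample and $\dim(D)=n-1$.
\end{proof}

The proof relied on two standard properties of ample sheaves. Over an infinite field, general sections
of a globally generated sheaf satisfy both. The following argument covers finite fields as well.
Products of sections are used in a similar way in the proof of \cite{PS}, Proposition 3.2.

\begin{lemma}
\label{sections}
Let $Z$ be a quasiprojective scheme, and $\shL,\shN$ invertible sheaves on $Z$, with $\shL$ ample.
\begin{enumerate}
\item[(i)] If $P\subset Z$ is a finite set, then for all $m\gg 0$ the sheaf $\shN\otimes\shL^{\otimes m}$ has a global
section without zeros on $P$.
\item[(ii)] If $B\subset Z$ is a closed set of dimension $<r$, then for all $m\gg 0$ the sheaf $\shN\otimes\shL^{\otimes m}$ has
$r$ global sections without common zero on $B$.
\end{enumerate}
\end{lemma}

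\begin{proof}
(i) Replacing each point by a specialization, we may assume that $P$ consists of closed points.
For $a\in P$, let $\mathscr{J}$ be the ideal of the reduced subscheme $P\smallsetminus\{a\}$. For $m\gg 0$ the sheaf
$\mathscr{J}\otimes\shN\otimes\shL^{\otimes m}$ is globally generated, so some section of $\shN\otimes\shL^{\otimes m}$ vanishes
on $P\smallsetminus\{a\}$ but not at $a$. Take the sum of these sections over all $a\in P$.

(ii) We use induction on $r$. For $r=0$ the set $B$ is empty. For $r\geq 1$, part (i) gives an integer $e\geq 1$ and sections
$u,v,w$ of $\shL^{\otimes e}$, $\shL^{\otimes e+1}$, $\shN\otimes\shL^{\otimes e}$, respectively, that vanish at no generic point of $B$.
The zero set $B'\subset B$ of $uvw$ has dimension $<r-1$. Each $m\gg 0$ can be written as $m=ie+j(e+1)+e$ with $i,j\geq 0$.
Then $u^iv^jw$ is a section of $\shN\otimes\shL^{\otimes m}$ without zeros on $B\smallsetminus B'$.
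By induction, there are $r-1$ further sections without common zero on $B'$.
\end{proof}

The theorem of Perling and Schr\"oer follows at once, now over an arbitrary field:

\begin{theorem}
\label{main}
Let $Y$ be a proper scheme of dimension $n\geq 1$, and $f:X\ra Y$ a proper birational morphism with exceptional locus $E$.
Assume that $X$ contains an effective Cartier divisor $D$ that is a projective scheme of
dimension $n-1$, with $D\cap E$ finite.
Then $Y$ carries locally free sheaves $\shE$ of rank $n$ whose Chern numbers $c_n(\shE)$ are
arbitrarily large.
\end{theorem}

\begin{proof}
For $n=1$ the scheme $Y$ is projective, and we take the powers of an ample invertible sheaf.
For $n\geq 2$, the morphism $f$ identifies $X\smallsetminus E$ with an open subscheme $V\subset Y$,
and $D\smallsetminus E$ with an effective Cartier divisor on $V$. So Theorem \ref{general} applies with $S=D\cap E$.
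\end{proof}

\begin{remark}
The sheaves $\shE_m$ have trivial determinant. Indeed, (\ref{serre sequence}) trivializes $\det(\shE_m)$ outside $H$.
The trivialization and its inverse extend over $H$, because the local rings of $Y$ at points of $H$ have depth at least two.
\end{remark}

%===========================================================
\section{Application to toric varieties}
\label{Toric}

Theorem \ref{general} applies to toric varieties without any subdivision of the fan.
Let $Y$ be a proper toric variety of dimension $n\geq 2$, given by a fan $\Delta$ in a lattice $N$.
We write $U_\sigma\subset Y$ for the affine open set of a cone $\sigma\in\Delta$, and $D_\rho\subset Y$ for
the toric prime divisor of a ray $\rho$. Let $V\subset Y$ be the complement of the finitely many torus-fixed points.

\begin{theorem}
\label{toric}
Assume that for some ray $\rho$, the variety $D_\rho$ is projective and the divisor $D_\rho\cap V$ is $\QQ$-Cartier on $V$.
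Then $Y$ carries locally free sheaves $\shE$ of rank $n$ whose Chern numbers $c_n(\shE)$ are arbitrarily large.
\end{theorem}

\begin{proof}
Let $D_0\subset V$ be a positive multiple of $D_\rho\cap V$ that is Cartier, and $D\subset Y$ its schematic closure.
Then $D$ has support $D_\rho$, and $D\smallsetminus D_0$ is finite. In view of Theorem \ref{general}, we only have to see that $D$ is projective.
For this we use the same retraction as in \cite{PS}, Proposition 5.10. The open set
$U=\bigcup_{\sigma\supset\rho}U_\sigma$ contains $D$, and the projection $N\ra N/(N\cap\RR\rho)$ induces
a toric morphism $U\ra D_\rho$ that is the identity on $D_\rho$. Its restriction $D\ra D_\rho$ is proper and bijective,
hence finite. The preimage of an ample sheaf on $D_\rho$ is therefore ample on $D$.
\end{proof}

\begin{corollary}
Over any field, every proper toric threefold carries locally free sheaves $\shE$ of rank three whose Chern
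numbers $c_3(\shE)$ are arbitrarily large.
\end{corollary}

\begin{proof}
The fan of $V$ consists of cones of dimension $\leq 2$. These are simplicial, so all toric divisors on $V$ are $\QQ$-Cartier.
Each $D_\rho$ is a proper toric surface, and such surfaces are projective. For these two facts, which depend only on the fans,
see \cite{CLS}, Sections 4.2 and 6.3. Thus every ray satisfies the assumptions of Theorem \ref{toric}.
\end{proof}

%===========================================================
\end{document}
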